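\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{cancelagain}{Theorem \ref{thm:cancel}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CardComp}{\mathsf{CardComp}}
\newcommand{\DedCardComp}{\mathsf{DedCardComp}}
\newcommand{\cle}{\preceq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A Short Proof of the Representation Theorem for Cardinality Comparison Without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Harrison-Trainor and Kulshreshtha determined which relations on a finite Boolean algebra arise from comparing cardinalities in a model of $\ZF$. They are the non-trivial positive preorders that satisfy Covered Generalized Finite Cancellation. We give a short proof of this theorem.

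Necessity comes from one recursion, which carries out subtraction and division together. Sufficiency comes from Farkas' lemma and a transposition of two Cohen reals. The same argument covers Dedekind-finite sets, and it shows that all of these relations are already realized by sets of reals in Cohen's first model.
\end{abstract}

\section{Introduction}

The consistency of $\ZF$ is a standing hypothesis of this paper. Write $|X| \leq |Y|$ when $X$ injects into $Y$. The Axiom of Choice makes any two sets comparable in this sense. In its absence, by results of Jech \cite{Jech66} and Takahashi \cite{Takahashi}, cardinalities can realize an arbitrary partial order. Some laws do survive once unions are taken into account. The best known is the division theorem of Lindenbaum and Tarski \cite{Tarski49}: if $|\ell \times E| \leq |\ell \times F|$ for a positive integer $\ell$, then $|E| \leq |F|$.

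Ding, Harrison-Trainor, and Holliday \cite{DHTH20} found all of the laws relating cardinality to the Boolean operations in $\ZFC$, and Harrison-Trainor and Kulshreshtha \cite{HTK} then did so in $\ZF$. Our purpose is to give a short proof of the latter result. It rests on the following condition.

\begin{definition}\label{def:CGFC}
Let $\cle$ be a binary relation on a finite Boolean algebra $B$. For $f \in B$, let $I_f$ be the least ideal of $B$ that contains $f$ and is closed downwards under $\cle$. The relation satisfies \textit{Covered Generalized Finite Cancellation (CGFC)} if $e \cle f$ holds whenever there are $\ell \geq 1$, $k \geq 0$, and $a_1,\ldots,a_k,b_1,\ldots,b_k \in B$ such that
\begin{enumerate}[label=(\alph*)]
	\item each atom of $B$ lies below equally many entries of the two lists
	\[ \langle a_1,\ldots,a_k,\underbrace{e,\ldots,e}_{\ell} \rangle \quad\text{and}\quad \langle b_1,\ldots,b_k,\underbrace{f,\ldots,f}_{\ell} \rangle; \]
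	\item $b_i \cle a_i$ for every $i$;
	\item $a_i \in I_f$ for every $i$.
\end{enumerate}
It satisfies \textit{Generalized Finite Cancellation (GFC)} if (a) and (b) alone imply $e \cle f$.
\end{definition}

A field of sets $\{A_p : p \in B\}$ on $X$ \textit{represents} $B$ if $p \mapsto A_p$ is a Boolean homomorphism from $B$ to $\mc{P}(X)$.\footnote{In Theorem \ref{thm:main} we have $A_p = \varnothing$ exactly when $p \cle \bot$. So $p \mapsto A_p$ is automatically an isomorphism onto the field if $\bot$ is the only such $p$, and it cannot be one otherwise.}

\begin{theorem}[Harrison-Trainor and Kulshreshtha \cite{HTK}, Theorem 1.2]\label{thm:main}
For a binary relation $\cle$ on a finite Boolean algebra $B$, conditions (1) and (2) are equivalent.
\begin{enumerate}[label=(\arabic*)]
	\item In some model of $\ZF$, a field of sets $\{A_p : p \in B\}$ on a non-empty set $X$ represents $B$ and satisfies, for all $p,q \in B$,
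	\[ p \cle q \Longleftrightarrow |A_p| \leq |A_q|. \]
	\item The relation $\cle$ is reflexive, transitive, non-trivial ($\top \not\cle \bot$), and positive ($\bot \cle p$ for all $p$), and it satisfies CGFC.
\end{enumerate}
\end{theorem}

\noindent We prove at the same time the \textit{Dedekind-finite version}, also due to \cite{HTK}, in which $X$ is required to be Dedekind-finite and CGFC is replaced by GFC. The proof shows in addition that one model serves for every $(B,\cle)$: we can always take $X$ to be a set of reals in Cohen's first model.

\medskip

Like the original proof, ours has three steps. The first is to establish CGFC in $\ZF$. In \cite{HTK} this takes an argument about orbits, two appeals to the division theorem (which is quoted), and the Cantor--Schr\"oder--Bernstein theorem. We prove the required law from scratch by a single recursion. Write $X + Y$ for disjoint union and $nX$ for $n \times X$.

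\begin{theorem}[$\ZF$]\label{thm:cancel}
Let $\ell$ be a positive integer with $|\ell E + C| \leq |\ell F + C|$. If $|C| \leq |nF|$ for some $n \in \omega$, or if $C$ is Dedekind-finite, then $|E| \leq |F|$.
\end{theorem}

\noindent The statement is not new, as it follows by combining the classical subtraction and division laws of \cite{Tarski49}. The recursion is a form of the Short Division of Doyle and Qiu \cite[Section 4]{DQ15}, which treats $C = \varnothing$. Our observation is that one more clause lets it cancel $C$ as well, so that no separate subtraction argument is needed.

The second step is to represent $\cle$ by measures. In \cite{HTK} the relation is extended, one pair at a time, to total preorders on the ideals $I_f$. The theorem of Kraft, Pratt, and Seidenberg \cite{KPS59} is applied to these, and a second family of measures handles the elements outside the ideals. We skip the total preorders and the second family, because the hypothesis of CGFC says exactly that a certain vector lies in a certain cone. This use of linear separation follows Scott \cite{Scott64}. The case of GFC and finite measures is due to R\'ios Insua \cite{Insua92} and to Alon and Lehrer \cite{AL14}, and the device of assigning measure $\infty$ outside $I_f$ comes from \cite{HTK}.

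The third step is to turn measures into cardinalities. In \cite{HTK} one builds a permutation model with urelements, studies injections between its amorphous sets, and passes to $\ZF$ by the Jech--Sochor Embedding Theorem. We keep the formula that defines the sets $A_p$ there, but apply it directly to Cohen reals. The transposition argument which is ordinarily used to show that these reals form a Dedekind-finite set then does all of the work. The basic properties of Cohen's model are the only results that we quote without proof.

\medskip

Sections \ref{sec:cancel}, \ref{sec:measures}, and \ref{sec:cohen} supply these three steps and are independent of one another. In Section \ref{sec:rep} we assemble them into a proof of Theorem \ref{thm:main}, and then deduce completeness for the associated logics.

\section{Cardinal cancellation without choice}\label{sec:cancel}

This section takes place in $\ZF$. We start with a classical form of Hilbert's hotel; the proof is the one in \cite[Section 6]{DQ15}.

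\begin{lemma}\label{lem:hotel}
If $|\omega \times W| \leq |mF|$ for some $m \in \omega$, then $|W + F| \leq |F|$.
\end{lemma}
\begin{proof}
Suppose first that there is an injection $u \colon \omega \times W \to F$. Send $w$ to $u(0,w)$, send $u(t,w)$ to $u(t+1,w)$, and fix the rest of $F$. This injects $W + F$ into $F$.

Now let $u \colon \omega \times W \to mF$ be an injection. For $i < m$, let $W_i$ be the set of $w$ such that $u(t,w) \in \{i\} \times F$ for infinitely many $t$. Passing to these subsequences gives an injection $\omega \times W_i \to F$, so $|W_i + F| \leq |F|$. The $W_i$ cover $W$, and absorbing them one at a time gives $|W + F| \leq |W_0 + \cdots + W_{m-1} + F| \leq |F|$.
\end{proof}

\begin{cancelagain}
Let $\ell$ be a positive integer with $|\ell E + C| \leq |\ell F + C|$. If $|C| \leq |nF|$ for some $n \in \omega$, or if $C$ is Dedekind-finite, then $|E| \leq |F|$.
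\end{cancelagain}
\begin{proof}
Fix an injection $h \colon \ell E + C \to \ell F + C$. Call the elements of $E$ \textit{guests}, those of $F$ \textit{rooms}, those of $\ell E + C$ \textit{tickets}, and those of $\ell F + C$ \textit{doors}. The pair $(i,y)$ is door number $i$ of room $y$, and the doors in $C$ belong to no room.

At the start all rooms are empty, and each guest $x$ is issued the ticket $(0,x)$. Each round $t = 0,1,2,\ldots$ has three stages.
\begin{enumerate}[label=(\roman*)]
	\item Every guest without a room hands in their ticket $z$ and visits the door $h(z)$.
	\item Every empty room that has visitors is given permanently to the one at the lowest-numbered door.
	\item Every guest still without a room is issued a new ticket. At a door $c \in C$, the ticket is $c$. At a door $(j,y)$, it is $((j-i) \bmod \ell,\, x)$, where $x$ is the occupant of $y$ and $(i,y)$ is the door by which $x$ entered.
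\end{enumerate}

We claim that no ticket is issued twice, and hence, as $h$ is injective, that no door is visited twice. Suppose that no ticket is issued twice before round $t$. Then no door is visited twice in rounds $0,\ldots,t$. So in these rounds (ii) is unambiguous, and $j \neq i$ in (iii), which means that (iii) does not issue a starting ticket $(0,x)$. Moreover, a ticket issued in (iii) determines the door at which it was issued. This is clear for $c \in C$. For $((j-i) \bmod \ell,\, x)$, the guest $x$ determines the door $(i,y)$ by which $x$ entered, and the first coordinate then determines $j$. Thus the tickets issued up to the end of round $t$ are distinct, and the claim follows by induction. Note that the recursion involves no choices.

Let $W$ be the set of guests who never get a room. The others get distinct rooms, so $|E| \leq |W + F|$. Sending $(t,w)$ to the door that $w$ visits in round $t$ gives an injection $\omega \times W \to \ell F + C$. If $|C| \leq |nF|$, it follows that $|\omega \times W| \leq |(\ell+n)F|$. If $C$ is Dedekind-finite, then each $w$ visits $C$ only finitely often, and omitting those visits gives $|\omega \times W| \leq |\ell F|$. In both cases Lemma \ref{lem:hotel} yields $|E| \leq |W + F| \leq |F|$.
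\end{proof}

\section{Measures and linear separation}\label{sec:measures}

A \textit{measure} on $B$ is a map $\mu \colon B \to \mathbb{N} \cup \{\infty\}$ such that $\mu(\bot) = 0$ and $\mu(p \vee q) = \mu(p) + \mu(q)$ for disjoint $p$ and $q$. We obtain measures from a textbook fact of linear algebra.\footnote{Here is the usual induction on $n$. The case $n = 0$ is clear. For $n > 0$, take $w$ that works for $v$ and $v_1,\ldots,v_{n-1}$. We are done unless $w(v_n) < 0$, in which case put $\bar u = u - \frac{w(u)}{w(v_n)} v_n$ for each vector $u$. Then $v$ is a non-negative combination of $\bar v$ and $v_n$, and each $\bar v_i$ with $i < n$ is a non-negative combination of $v_i$ and $v_n$. So $\bar v$ is not a non-negative combination of $\bar v_1,\ldots,\bar v_{n-1}$. Take $w'$ that works for these vectors. Since $\bar v_n = 0$, the map $u \mapsto w'(\bar u)$ is as required.}

\begin{lemma}[Farkas; see Chapter 7 of \cite{Schrijver}]\label{lem:farkas}
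If $v \in \mathbb{Q}^d$ is not a non-negative rational combination of $v_1,\ldots,v_n \in \mathbb{Q}^d$, then some linear map $w \colon \mathbb{Q}^d \to \mathbb{Q}$ has $w(v) < 0$ and $w(v_i) \geq 0$ for all $i$.
\end{lemma}

\begin{theorem}\label{thm:measures}
Let $\cle$ be a positive relation on a finite Boolean algebra $B$ that satisfies CGFC. Then there are measures $\mu_0,\ldots,\mu_{r-1}$ on $B$ such that
\[ p \cle q \Longleftrightarrow \mu_s(p) \leq \mu_s(q) \text{ for all } s < r. \]
If $\cle$ satisfies GFC, the measures can be taken to be finite.
\end{theorem}
\begin{proof}
It suffices to find, for each pair $e \not\cle f$, a measure $\mu$ such that $\mu(f) < \mu(e)$, and $\mu(b) \leq \mu(a)$ whenever $b \cle a$. Let $I = I_f$, or $I = B$ in the case of GFC.

Identify each element of $B$ with the $0$--$1$ vector recording which atoms lie below it. Then $f - e$ is not a non-negative rational combination of the vectors $a - b$ with $b \cle a$ and $a \in I$. Otherwise, clearing denominators and repeating terms, we could write
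\[ \ell(f - e) = (a_1 - b_1) + \cdots + (a_k - b_k), \qquad \ell \geq 1, \quad b_i \cle a_i, \quad a_i \in I. \]
This equation is condition (a) of Definition \ref{def:CGFC}, so we would have $e \cle f$.

Lemma \ref{lem:farkas} therefore gives a linear $w$ such that $w(f) < w(e)$, and $w(b) \leq w(a)$ whenever $b \cle a$ and $a \in I$. Scale $w$ so that it takes integer values on $B$. Taking $b = \bot$ shows that $w \geq 0$ on $I$. Put $\mu = w$ on $I$ and $\mu = \infty$ off $I$. This is a measure, since $p \vee q \in I$ exactly when both $p$ and $q$ are in $I$. It respects $\cle$, since $I$ is closed downwards under $\cle$. Finally, $\mu(f) = w(f) < w(e) \leq \mu(e)$.
\end{proof}

\section{Injections in Cohen's first model}\label{sec:cohen}

We recall the facts that we need about Cohen's model; see \cite[Chapter 5]{Jech73} or \cite[Sections 2 and 3]{KS20}. Let $M$ be a countable transitive model of $\ZFC$,\footnote{As usual, this is only a convenient way of speaking. For a fixed $(B,\cle)$, the existence of the sets in Theorem \ref{thm:main}(1) is a single sentence, and the forcing argument shows that it is consistent with $\ZF$ provided that $\ZF$ is consistent.} and let $G$ be generic over $M$ for the poset of finite partial functions $\sigma \colon \omega \times \omega \to 2$. Row $n$ of $\bigcup G$ defines a real $x_n \subseteq \omega$, with canonical name $\dot x_n$, and these reals are forced to be distinct. Let $D = \{x_n : n \in \omega\}$.

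A permutation $\pi \in M$ of $\omega$ acts on conditions by permuting the rows, and thereby acts on names. It sends $\dot x_n$ to $\dot x_{\pi n}$ and fixes the canonical names of elements of $M$. The Symmetry Lemma says that $\sigma \Vdash \varphi(\tau_1,\ldots,\tau_k)$ implies $\pi\sigma \Vdash \varphi(\pi\tau_1,\ldots,\pi\tau_k)$. \textit{Cohen's first model} is a transitive model $\mc{U}$ of $\ZF$, with $M \subseteq \mc{U} \subseteq M[G]$, such that:
\begin{itemize}
	\item $D$ belongs to $\mc{U}$ and is Dedekind-finite there;
	\item each $g \in \mc{U}$ has a name $\dot g$ with a finite \textit{support} $S \subseteq \omega$, meaning that $\pi \dot g = \dot g$ whenever $\pi$ fixes $S$ pointwise.
\end{itemize}

\begin{lemma}\label{lem:fibres}
Let $g \in \mc{U}$ be an injection from a subset of $D \times \omega$ into $D \times \omega$. For all but finitely many $x \in D$, the image of $\{x\} \times \omega$ under $g$ is contained in $\{x\} \times \omega$.
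\end{lemma}
\begin{proof}
Let $\dot g$ be a name for $g$ with finite support $S$. Suppose that $g(x_n,i) = (x_m,j)$ with $n \notin S$ and $m \neq n$. Choose a condition $\sigma$ forcing that $\dot g$ is an injection and $\dot g(\dot x_n,i) = (\dot x_m,j)$. Choose $n' \notin S \cup \{m,n\}$ such that row $n'$ of $\sigma$ is empty, and let $\pi$ transpose $n$ and $n'$. Then $\pi$ fixes $\dot g$ and $\dot x_m$, so $\pi\sigma$ forces $\dot g(\dot x_{n'},i) = (\dot x_m,j)$.

The conditions $\sigma$ and $\pi\sigma$ agree outside rows $n$ and $n'$, and in each of these two rows one of them is empty. So $\sigma \cup \pi\sigma$ is a condition. It forces an injection to take the same value at $(\dot x_n,i)$ and $(\dot x_{n'},i)$, which is impossible. Thus the conclusion holds for every $x_n$ with $n \notin S$.
\end{proof}

\section{Representation and completeness}\label{sec:rep}

\subsection{The representation theorem}

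\begin{proof}[Proof of Theorem \ref{thm:main} and its Dedekind-finite version]
(1) $\Rightarrow$ (2). Work in the given model. The relation is reflexive and transitive, and it is positive and non-trivial because $A_\bot = \varnothing$ and $A_\top = X \neq \varnothing$. Suppose that (a) and (b) hold, and let $C = A_{a_1} + \cdots + A_{a_k}$. Each $A_p$ is the disjoint union of the sets $A_\alpha$ for the atoms $\alpha$ below $p$. So (a), followed by (b), gives
\[ |\ell A_e + C| = |\ell A_f + A_{b_1} + \cdots + A_{b_k}| \leq |\ell A_f + C|. \]
The elements $p$ such that $|A_p| \leq |n A_f|$ for some $n$ form an ideal that contains $f$ and is closed downwards under $\cle$. Hence (c) implies that $|C| \leq |n A_f|$ for some $n$. If $X$ is Dedekind-finite, then so is $C$, and we do not need (c). In either case Theorem \ref{thm:cancel} gives $|A_e| \leq |A_f|$, that is, $e \cle f$.

\medskip

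(2) $\Rightarrow$ (1). Take $\mu_0,\ldots,\mu_{r-1}$ from Theorem \ref{thm:measures}, and work in Cohen's model $\mc{U}$. Let $D_s$ be the set of $x \in D$ whose least element is $s$. These sets are disjoint, and by genericity each is infinite. For each $s < r$, choose disjoint sets $K_s(\alpha) \subseteq \omega$, one for each atom $\alpha$, such that $K_s(\alpha)$ has $\mu_s(\alpha)$ elements. Let $K_s(p)$ be the union of the $K_s(\alpha)$ for the atoms $\alpha$ below $p$; it has $\mu_s(p)$ elements. Put
\[ A_p = \bigcup_{s < r} D_s \times K_s(p) \qquad\text{and}\qquad X = A_\top. \]
Then $p \mapsto A_p$ is a Boolean homomorphism into $\mc{P}(X)$.

If $p \cle q$, then $K_s(p)$ injects into $K_s(q)$ for each $s < r$, and so $|A_p| \leq |A_q|$. Conversely, let $g \colon A_p \to A_q$ be an injection, and let $s < r$. As $D_s$ is infinite, Lemma \ref{lem:fibres} gives an $x \in D_s$ such that $g$ maps $\{x\} \times K_s(p)$ into $\{x\} \times K_s(q)$. So $\mu_s(p) \leq \mu_s(q)$ for every $s < r$, and $p \cle q$.

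Since $\top \not\cle \bot$, the set $X$ is non-empty. Under GFC the measures can be taken finite, and then $X$ is a finite union of copies of subsets of $D$, hence Dedekind-finite.
\end{proof}

The set $X$ constructed here lies in $\mc{P}(\omega) \times \omega$, which injects into $\mc{P}(\omega)$. It can therefore be replaced by a set of reals, as claimed in the introduction.

\subsection{The logics}

We close by explaining how the theorem gives the completeness results of \cite{HTK}. Formulas are propositional combinations of comparisons $|s| \leq |t|$ between Boolean terms, and $s = t$ abbreviates $|s \setminus t| \leq |\varnothing| \wedge |t \setminus s| \leq |\varnothing|$. Both logics contain propositional logic, transitivity, non-triviality, and \textit{monotonicity}: $|s| \leq |t|$ is an axiom whenever $s \subseteq t$ is a law of Boolean algebra.\footnote{In \cite{HTK} only special cases of monotonicity are listed (reflexivity, positivity, and the case $t = \varnothing$), and the rest is treated as a consequence of cancellation. It does follow from GFC, and from CGFC as in Definition \ref{def:CGFC}. It does not follow from the tree form of CGFC, which is satisfied, along with the other listed axioms, by the relation ``$p = \bot$ or $p = q$''. For this reason we include it.}

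The logic $\DedCardComp$ adds GFC as a scheme. Condition (a) is expressed by equations saying, for each $j$, that the same points lie in exactly $j$ entries of each list. The logic $\CardComp$ instead adds CGFC, with (c) expressed by saying that each $a_i$ is no larger than the root of an \textit{$f$-tree}. This is a finite full binary tree of terms in which each leaf is no larger than $f$, and each other node is no larger than the union of its two children.

\begin{corollary}
A formula $\varphi$ is a theorem of $\CardComp$ if and only if it holds whenever its variables are interpreted as subsets of a non-empty set $X$ in a model of $\ZF$. The same is true of $\DedCardComp$ and Dedekind-finite $X$.
\end{corollary}
\begin{proof}
For soundness, apply (1) $\Rightarrow$ (2) to the finite field generated by the sets named in an axiom. Induction from the leaves puts every node of an $f$-tree in $I_f$.

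If $\varphi$ is not a theorem, choose a maximal consistent set $\Gamma$ containing $\neg\varphi$. On the free Boolean algebra $B$ generated by the variables of $\varphi$, let $s \cle t$ mean that $|s| \leq |t|$ belongs to $\Gamma$. By monotonicity and transitivity, this is a well-defined preorder extending the Boolean order, and it is non-trivial. If (a) holds in $B$, then the equations expressing it are Boolean laws, and so lie in $\Gamma$. The set of roots of $f$-trees contains $f$, is closed downwards under $\cle$ (relabel the root), and is closed under joins (put two trees under a new root), so it includes $I_f$. Thus (c) provides an $f$-tree with root $a_1 \vee \cdots \vee a_k$. The cancellation scheme now shows that $\cle$ satisfies (2), in the appropriate version. The sets given by (1) satisfy exactly those comparisons in the variables of $\varphi$ that lie in $\Gamma$, so they falsify $\varphi$.
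\end{proof}

\end{document}
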